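\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{Theorem}{Theorem}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Conjecture}[Theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{Example}[Theorem]{Example}
\theoremstyle{remark}
\newtheorem{Remark}[Theorem]{Remark}

\newcommand{\FF}{\mathbb{F}}
\newcommand{\kC}{\mathcal{C}}
\newcommand{\kK}{\mathcal{K}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\cl}{cl}
\DeclareMathOperator{\codim}{codim}

\title{The structure of $q$-matroids and $q$-polymatroids\\ without large uniform minors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
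Rank-metric codes give rise to $q$-matroids and $q$-polymatroids, and a basic problem is to tell which ones arise in this way. This paper solves the problem up to a bounded error, for codes of bounded width. We prove that the rank function of a $q$-matroid with no $U_{k,n}$-minor is within a constant of that of a $q$-matroid representable over $\FF_{q^m}$ with $m<n$. The constant does not depend on the dimension. More generally, a class of $(q,h)$-polymatroids is within bounded distance of additive rank-metric codes of bounded width if and only if it avoids certain large uniform minors. The proof rests on a classification of the iterated direct sums that avoid these minors.
\end{abstract}

\section{Introduction}

A $q$-matroid is a submodular rank function on the subspaces of a vector space. The notion goes back to Crapo \cite{Crapo} and was rediscovered by Jurrius and Pellikaan \cite{JP}, who attached a $q$-matroid to every $\FF_{q^m}$-linear rank-metric code. Codes of matrices lead to the more general $q$-polymatroids \cite{GJLR,Shiromoto}. \\

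Ever since, a central question has been which of these objects come from a code. Most of the answers are negative. Non-representable $q$-matroids were found by Gluesing-Luerssen and Jany \cite{GJ}, and Ceria and Jurrius \cite{CJ} met the smallest one while looking for a definition of the direct sum. Degen and K\"uhne \cite{DK} proved that almost all $q$-matroids are non-representable. For recent obstructions to representability by matrix codes, see \cite{AD,Dinesen}. We know of no earlier general combinatorial condition that produces a code. \\

For classical matroids, one looks for structure by excluding a uniform minor. Geelen, Gerards and Whittle \cite{GGW} conjectured that a highly connected matroid with no $U_{k,2k}$-minor is a bounded perturbation of a frame matroid, of the dual of one, or of a matroid representable over a small field; see \cite[Conjecture 1.7]{GN}. The closest result to ours is due to Geelen and Nelson \cite{GN}. They show that a matroid with a spanning projective geometry over $\FF_q$, no $U_{k,2k}$-minor, and no large projective geometry minor over a bigger field, is a bounded perturbation of an $\FF_q$-representable matroid. For $q$-matroids, however, the bigger fields are the whole point: a $q$-matroid representable over $\FF_q$ is free modulo its loops. \\

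In this paper we prove a structure theorem for $q$-matroids that needs no assumption beyond the excluded minor. Let $0<k<n$. For every $q$-matroid $(E,r)$ with no $U_{k,n}$-minor we find a $q$-matroid $(E,r')$, representable over $\FF_{q^m}$ for some $m<n$, such that
\[ |r(A)-r'(A)|\leq c\qquad\text{for all subspaces }A\subseteq E. \]
Here $c$ depends only on $q$ and $n$, and the bound on $m$ is best possible (Theorem \ref{mainMatroid}). The same statement for classical matroids is false: a direct sum of many V\'amos matroids has no large uniform minor, but it violates Ingleton's inequality by an arbitrarily large amount.

Our main result, Theorem \ref{main}, does the same for all $(q,h)$-polymatroids, that is, for integer-valued submodular functions with increments between $0$ and $h$. The role of $U_{k,2k}$ is taken by the {\em $k$-corners}: rank functions on a space of dimension $2k$ that depend only on the dimension and whose slope drops in the middle. A class of polymatroids is within bounded distance of additive rank-metric codes of bounded width if and only if, for some $k$, none of its members has a $k$-corner as a minor. If all large non-linear uniform minors are excluded, then a bounded number of deletions and contractions gives the polymatroid of a code exactly. \\

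The proof starts from an observation of Ceria and Jurrius \cite[Section 3]{CJ}: additivity of the rank does not determine a sum of $q$-matroids. They found four different sums of two copies of $U_{1,2}$ over $\FF_2$. The freest one is their direct sum, and the least free one has a spread as its set of circuits. We call sums of this second kind {\em powers}. After collecting some facts on uniform minors in Section \ref{secUniform}, we show in Section \ref{secPowers} that a power without large corners comes from a code. In Section \ref{secFinding} we locate powers inside a large polymatroid. Section \ref{secGlobal} passes from small subspaces to all subspaces, and shows that every iterated sum without large corners is a power. The structure theorems follow in Section \ref{secStructure}, and we end with some questions in Section \ref{secQuestions}. \\

Two ideas are borrowed from other areas. Theorem \ref{powerCode} is modelled on the theory of integer-valued rank functions on modules, due to Schofield \cite{Schofield} and Crawley-Boevey \cite{CB}. The subgroup in the proof of Proposition \ref{generic} is modelled on the stabilisers used by Hrushovski and Pillay \cite{HP}. In both cases we give complete proofs.

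\section{Preliminaries}

Throughout, $q=p^\kappa$ with $p$ prime, and $h$ and $k$ are fixed positive integers. A \textbf{constant} depends only on $q$, $h$ and $k$. Ground spaces are vector spaces over $\FF_q$. Our results are about finite spaces, but the proofs also use infinite ones.

\begin{Definition}
A \textbf{polymatroid} on $E$ is an integer-valued function $f$ on the finite subspaces of $E$ such that, for all $A$ and $B$:
\begin{itemize}
\item[(R1)] $0\leq f(A)\leq h\dim A$;
\item[(R2)] $f(A)\leq f(B)$ if $A\subseteq B$;
\item[(R3)] $f(A+B)+f(A\cap B)\leq f(A)+f(B)$.
\end{itemize}
\end{Definition}

For finite $E$ these are the $(q,h)$-polymatroids of \cite{Shiromoto}, and for $h=1$ they are the $q$-matroids. The \textbf{distance} between two functions on the subspaces of $E$ is the maximum of the absolute value of their difference.

We write $f(A\mid Y)=f(A+Y)-f(Y)$. This is decreasing in $Y$, and for infinite $Y$ we take the minimum over its finite subspaces. We put
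\[ I(A;Y\mid Z)=f(A\mid Z)-f(A\mid Y+Z),\qquad I(A;Y)=I(A;Y\mid0). \]
This quantity is symmetric and increasing in $A$ and $Y$, and it is at most $f(Y)$. We call $A$ and $Y$ \textbf{skew} if $I(A;Y)=0$. Bounded increasing functions are extended to infinite subspaces by taking the maximum. Inside $f$, a vector stands for its span, a linear map for its image, and a comma for a sum of subspaces. The numbers $f(e\mid X)$ with $e\notin X$ are the \textbf{increments} of $f$.

If $f(X)\geq s\dim X$ for all $X$, we call the subspaces with equality \textbf{tight}. By (R3), sums and intersections of tight subspaces are tight.

For $S\subseteq T\subseteq E$, the function $f(\,\cdot\mid S)$ induces a polymatroid on $T/S$, called a \textbf{minor} of $f$. For finite $E$, the \textbf{dual} of $f$ is the polymatroid $f^*(X)=h\dim X+f(X^\perp)-f(E)$ on the dual space. The minors of $f^*$ are the duals of the minors of $f$ \cite{GJ}. The \textbf{pullback} of $f$ along a linear map $b:E'\to E$ is the polymatroid $X\mapsto f(bX)$.

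\begin{Definition}
A polymatroid is \textbf{uniform} if $f(X)=\varphi(\dim X)$ for some function $\varphi$, and \textbf{linear} of slope $s$ if $f(X)=s\dim X$. A \textbf{$k$-corner} is a uniform polymatroid on a space of dimension $2k$ with
\[ \varphi(k+1)-\varphi(k)<\varphi(k)-\varphi(k-1). \]
We denote by $\kK$ the class of polymatroids that have no $k$-corner as a minor.
\end{Definition}

The function $\varphi$ is always concave. For $h=1$ the only $k$-corner is $U_{k,2k}$. Membership of $\kK$ depends only on the finite restrictions, and $\kK$ is closed under minors and duals. It is also closed under pullbacks. Indeed, a minor of a pullback of $f$ is either isomorphic to a minor of $f$ or has a loop, that is, a $1$-dimensional space of rank $0$, and corners have no loops.

The Ramsey theorem for vector spaces, applied once for each dimension up to $n$, gives the following.

\begin{Theorem}[Graham, Leeb and Rothschild \cite{GLR}]\label{Ramsey}
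For every $n$, every polymatroid of sufficiently large dimension has a uniform restriction of dimension $n$.
\end{Theorem}

\begin{Definition}
A \textbf{code of width $m$} on $E$ is an additive subgroup $N$ of $E^m$. Its rank function is
\[ f_N(X)=\frac hm\log_q\,[X^m:N\cap X^m]=h\dim X-\frac hm\log_q|N\cap X^m|. \]
\end{Definition}

So $N$ is an additive rank-metric code of matrices with $m$ columns, and $N\cap X^m$ consists of the codewords with column space in $X$. In the convention of \cite{GJLR}, $f_N/h$ is the $q$-polymatroid of the dual code $N^\perp$. For prime $q$ all codes are $\FF_q$-linear. For $h=1$, a $q$-matroid is \textbf{representable over $\FF_{q^m}$} exactly when it equals $f_N$ for an $\FF_{q^m}$-subspace $N$ of $E^m=\FF_{q^m}\otimes_{\FF_q}E$, namely the kernel of a representing matrix.

The function $f_N$ satisfies (R1)--(R3), although it need not be integer-valued. Its minors, its pullbacks and its dual again come from codes of width $m$: take the image of $N\cap T^m$ in $(T/S)^m$, the preimage of $N$, and the annihilator of $N$ under the trace pairing, respectively.

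\begin{Definition}
We call $f$ \textbf{$g$-local} if for every finite $X$ and every vector $e$ there is a $Y\subseteq X$ with $\dim Y\leq g$ and $f(e\mid Y)=f(e\mid X)$.
\end{Definition}

\begin{Lemma}\label{codeLocal}
Let $N$ be a code of width $m$ and let $A\cap X=0$. There is a $Y\subseteq X$ with $\dim Y\leq\kappa m^2\dim A$ and $f_N(A\mid Y)=f_N(A\mid X)$. In particular, $f_N$ is $\kappa m^2$-local.
\end{Lemma}
\begin{proof}
The number $f_N(A\mid X)$ is determined by the projection of $N\cap(X\oplus A)^m$ to $A^m$. This group is generated by the projections of at most $\kappa m\dim A$ codewords. Let $Y$ be spanned by the $X$-components of their columns.
\end{proof}

\begin{Lemma}\label{compare}
Suppose that $f_0$ is $g$-local and agrees with a polymatroid $f$ on all subspaces of dimension at most $g+1$. Then $f_0$ is integer-valued and $f_0-f$ is increasing. If $f$ is also $g$-local, then $f=f_0$.
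\end{Lemma}
\begin{proof}
With $Y$ as in the definition, $f_0(e\mid X)=f_0(e\mid Y)=f(e\mid Y)\geq f(e\mid X)$.
\end{proof}

\section{Uniform minors}\label{secUniform}

We begin with the easy direction of the structure theorem: a large corner keeps a polymatroid away from all codes of small width. After that we give two ways to find uniform minors.

\begin{Proposition}\label{necessary}
Let $c$ be an integer and let $f$ be within distance $c$ of $f_N$, for a code $N$ of width $m$. If $k\geq(\kappa m^2+1)(4c+1)$, then $f\in\kK$.
\end{Proposition}
\begin{proof}
Suppose $f$ has a $k$-corner $f'$ as a minor, and let $f_{N'}$ be the corresponding minor of $f_N$. Conditional ranks in $f'$ and $f_{N'}$ differ by at most $2c$. Put $s=\varphi(k+1)-\varphi(k)$ and $l=4c+1$. Take $X$ and $A$ of dimensions $k$ and $l$ with $X\cap A=0$, and take $Y\subseteq X$ from Lemma \ref{codeLocal}. Then $f'(A\mid Y)-f'(A\mid X)\leq4c$. But $\dim(A+Y)\leq k$, so $f'(A\mid Y)\geq(s+1)l$, while $f'(A\mid X)\leq sl$. This is a contradiction.
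\end{proof}

\begin{Lemma}\label{robust}
For every $r\geq hk$ there is a $d$ with the following property. Let $f$ be a polymatroid with maximum value $r$, and suppose that this value is attained in every subspace of codimension at most $d$. Then $f\notin\kK$.
\end{Lemma}
\begin{proof}
We build, one vector at a time, a subspace $A$ such that $f(X)\geq\min(\dim X,r)$ for all $X\subseteq A$. If $f(X)<r$, then the subspace $\cl X=\{v:f(v\mid X)=0\}$ has codimension more than $d$. A space is not a union of fewer than $q^j$ subspaces of codimension at least $j$. So, as long as $d$ is large compared to $\dim A$, there is a vector $v$ outside $A+\cl X$ for all $X\subseteq A$ with $f(X)<r$. Every new subspace of $A+\langle v\rangle$ has the form $X+\langle v+a\rangle$ with $X\subseteq A$ and $a\in A$. Its rank is at least $\min(f(X)+1,r)$, so we can add $v$ to $A$.

For large $d$, Theorem \ref{Ramsey} now gives a uniform restriction of dimension $r+k$ with $\varphi(r)=r$. The least $j$ with $\varphi(j)=r$ satisfies $k\leq r/h\leq j\leq r$. An interval from dimension $j-k$ to dimension $j+k$ is a $k$-corner.
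\end{proof}

\begin{Lemma}\label{nonlocal}
For every $n>h$ there is a $g$ such that every polymatroid that is not $g$-local has a minor of dimension $n$ whose dual is uniform with $\varphi(h+1)<(h+1)\varphi(1)$.
\end{Lemma}
\begin{proof}
If $f$ is not $g$-local, there are a finite $Y$ with $\dim Y>g$ and a vector $e\notin Y$ such that $f(e\mid Y')>f(e\mid Y)$ for all $Y'\subsetneq Y$. Restrict $f$ to $Y+\langle e\rangle$ and dualise. Let $v$ span $Y^\perp$. For nonzero $u\in e^\perp$, put $Y'=Y\cap u^\perp$. Then
\[ f^*(v\mid u)=h-f(e\mid Y')<h-f(e\mid Y)=f^*(v), \]
and hence $f^*(u\mid v)\leq f^*(u)-1$. For large $g$, the space $e^\perp$ contains an $n$-dimensional space on which $f^*$ is uniform. For a subspace $Z$ of it with basis $u_1,\ldots,u_{h+1}$ we get
\[ \varphi(h+1)-h\leq f^*(Z\mid v)\leq\sum_i f^*(u_i\mid v)\leq(h+1)(\varphi(1)-1). \qedhere \]
\end{proof}

\section{Powers}\label{secPowers}

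This section studies sums of many copies of one polymatroid. Here $W$ is a finite $\FF_q$-space and $U$ is an $\FF_p$-space of at most countable dimension. Tensor products are taken over $\FF_p$, so $W\otimes\FF_p^n=W^n$. We write $\FF_p^\infty$ for the space of sequences of finite support.

\subsection{Definition and first properties}

\begin{Definition}
An \textbf{iterated sum} is a polymatroid $f$ on $W\otimes\FF_p^\infty=W\oplus W\oplus\cdots$ that is invariant under increasing relabellings of the summands and satisfies $f(W^n)=nf(W)$ for all $n$.

A \textbf{power} is a polymatroid $f$ on $W\otimes U$ such that, for some $\alpha$, we have $f(W\otimes X)=\alpha\dim X$ for all finite $X\subseteq U$. The power is \textbf{infinite} if $U$ is.
\end{Definition}

The condition $f(W^n)=nf(W)$ is equivalent to $f(A_1\oplus\cdots\oplus A_n)=\sum f(A_i)$ for all $A_i\subseteq W$. This is the requirement on a sum from \cite[Section 3]{CJ}.

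\begin{Example}\label{exSpread}
If $N$ is a code on $W$, then the block diagonal code $N\otimes U$ gives a power, provided its rank function is integer-valued. For instance, let $h=1$, view $U_{1,2}$ on $W=\FF_{q^2}$, and give a subspace of $\FF_{q^2}^n$ the dimension of its $\FF_{q^2}$-span as its rank. This is a power. For $q=n=2$ it is the $q$-matroid with five circuits from \cite[Section 3.2]{CJ}. The direct sum $U_{1,2}\oplus U_{1,2}$ of \cite{CJ} is not a power, because its diagonal has rank $2$.
\end{Example}

\begin{Lemma}\label{invariance}
Let $f$ be a power on $W\otimes U$, let $X,X'\subseteq U$ be finite, and let $Z\subseteq W\otimes X$.
\begin{enumerate}
\item If $X\cap X'=0$, then $W\otimes X$ and $W\otimes X'$ are skew, and $f(\gamma Z)=f(Z)$ for every isomorphism $\gamma:X\to X'$.
\item If $U$ is infinite, then $f(\gamma Z)=f(Z\mid W\otimes\ker\gamma)$ for every linear map $\gamma:X\to X'$.
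\end{enumerate}
\end{Lemma}
\begin{proof}
Skewness holds by definition. The space $D=\{x-\gamma x:x\in X\}$ meets $X$ and $X'$ trivially, so $f(Z)=f(Z\mid W\otimes D)=f(\gamma Z\mid W\otimes D)=f(\gamma Z)$. This proves (1). If $U$ is infinite, then passing through a third subspace shows that all injective maps preserve $f$. In general, let $Z_1$ be the projection of $Z$ to $W\otimes X_1$, where $X=\ker\gamma\oplus X_1$. Then $f(Z\mid W\otimes\ker\gamma)=f(Z_1)=f(\gamma Z_1)=f(\gamma Z)$.
\end{proof}

By (1), all spaces $W\otimes\langle u\rangle$ carry the same polymatroid on $W$. We call it the \textbf{base} of the power and denote it by $f$ as well. Also by (1), $f(T\otimes X)=f(T)\dim X$ for all $T\subseteq W$. It follows that the minor on $(T/S)\otimes U$ is a power, whose base is the minor of the base on $T/S$. For finite $U$ we have $(W\otimes X)^\perp=W^*\otimes X^\perp$, so the dual of a power is a power with the dual base.

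\begin{Lemma}\label{linearBase}
If the base of a power on $W^n$ is linear of slope $s$ and $\dim W\geq2$, then the power is linear of slope $s$.
\end{Lemma}
\begin{proof}
For $Z\subseteq W^n$ put $Z_j=Z\cap W^j$. Then $f(Z)\geq\sum_j f(Z_j\mid W^{j-1})=s\dim Z$. So it suffices to show that all points, that is, all $1$-dimensional spaces, are tight. The points $\langle w\otimes u\rangle$ are tight. Let $u_1,\ldots,u_n$ be the standard basis, and let $H\supseteq W\otimes u_1$ be a maximal subspace all of whose points are tight.

Suppose $w\otimes u_j\notin H$. Then $P=\langle w\otimes u_j\rangle$ and $P'=\langle w\otimes(u_1+u_j)\rangle$ are distinct tight points of $H+P$ outside $H$. Let $R$ be a point of $H+P$ outside $H$ and outside $P+P'$; such points exist since $\dim H\geq2$. The space $P+R$ is spanned by $P$ and a point of $H$, so it is tight. The same holds for $P'+R$, and hence for their intersection $R$. Repeating this with $R$ in place of $P'$ deals with the remaining points of $P+P'$. This contradicts the maximality of $H$.
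\end{proof}

\begin{Proposition}\label{powerLocal}
There is a constant $g$ such that every infinite power in $\kK$ is $g$-local.
\end{Proposition}
\begin{proof}
Put $D=hk$. Let $d\geq1$ be suitable in Lemma \ref{robust} for all $r$ with $hk\leq r\leq(hk)^2$, and let $n=k+Dd+2$. Take $g$ from Lemma \ref{nonlocal} for the dimension $n+k$.

Suppose the power is not $g$-local. For every finite $U_0\neq0$ in $U$, we can also view it as a power with base $W\otimes U_0$. So we may assume that the base is not $g$-local. Then the dual of some minor of the base is uniform of dimension $n+k$, with $\varphi(h+1)<(h+1)\varphi(1)$. It has no $k$-corner, so $\varphi(j)-\varphi(j-1)$ has a fixed value $s$ for $k\leq j\leq n$. Let $A$ be a restriction of it of dimension $n$. Then $1\leq\varphi(n)-sn\leq hk$. By taking minors and duals we get a power $f\in\kK$ on $A^D$ with this base.

A subspace $Z\subseteq A^D$ of codimension at most $d$ contains $A_0^D$ for some $A_0\subseteq A$ of dimension $k$. By Lemma \ref{linearBase}, the minor on $(A/A_0)^D$ is linear of slope $s$. Hence $f(A^D)-f(Z)=s\codim Z$. The case of codimension $1$ and (R3) show that all increments of $f$ are at least $s$. So $f-s\dim$ is a polymatroid. Its maximum $D(\varphi(n)-sn)$ is attained on every such $Z$. By Lemma \ref{robust} it has a $k$-corner, and then so has $f$. This is a contradiction.
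\end{proof}

\subsection{Powers come from codes}

We now construct a code from a power. From here on, $g$ is the constant of Proposition \ref{powerLocal}.

\begin{Theorem}\label{powerCode}
There is a constant $m_0$ such that every infinite power $f\in\kK$ on $W\otimes U$ equals $f_{N\otimes U}$ for a code $N$ of width $m_0$ on $W$.
\end{Theorem}
\begin{proof}
An {\em object} is a pair $P=(V,R)$, where $V$ is a finite $\FF_q$-space and $R$ is an additive subgroup of $\Hom_{\FF_q}(V,W)$. A {\em morphism} $(V',R')\to(V,R)$ is an $\FF_q$-linear map $\theta:V'\to V$ with $R\theta\subseteq R'$. This is an additive category, with direct sums $(V\oplus V',R\oplus R')$. For $K\subseteq V$ we write $P|K=(K,R|_K)$, and we regard the kernel of a morphism as an object in this way. An idempotent endomorphism splits an object into its image and kernel, so indecomposable objects have local endomorphism rings.

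Generators $\rho_1,\ldots,\rho_n$ of $R$ give a map $b:V\to W^n$. We define
\[ \nu(P)=h\dim V-f(bV). \]
By Lemma \ref{invariance}, this does not depend on the generators and is additive on direct sums. Also, $\nu(P|K)$ is increasing in $K$. For a morphism $\theta:P'\to P$ we put $\ell(\theta)=\nu(P')-\nu(\ker\theta)$. We will show that $\nu(P)$ counts the morphisms from a fixed object to $P$. \\

\noindent{\em Step 1: properties of $\ell$.} Let $\theta:P'\to P$ have kernel $K$. Then $b\theta=\gamma b'$ for a matrix $\gamma$ over $\FF_p$, and $b'K\subseteq W\otimes\ker\gamma$. By Lemma \ref{invariance},
\[ f(b'V')-f(b'K)\geq f(b'V'\mid W\otimes\ker\gamma)=f(b\theta V'). \]
Therefore $\ell(\theta)\leq\nu(P|\theta V')\leq\nu(P)$. We call $\theta$ {\em full} if $\ell(\theta)=\nu(P)$.

Two morphisms $\theta_i:P_i\to P$ give a morphism $(\theta_1,\theta_2):P_1\oplus P_2\to P$. Let $\pi$ be the projection from its kernel to $P_2$. Since $\ker\pi\cong\ker\theta_1$, we have
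\begin{equation}\label{eqStep}
\ell(\theta_1,\theta_2)-\ell(\theta_1)=\nu(P_2)-\ell(\pi)\geq0.
\end{equation}
If $\theta_2$ factors through $\theta_1$, then $(\theta_1,\theta_2)$ and $(\theta_1,0)$ differ by an automorphism of $P_1\oplus P_2$. In that case $\ell(\theta_2)\leq\ell(\theta_1,\theta_2)=\ell(\theta_1)$.

Let $\varepsilon:P''\to P'$ be full, let $\theta:P'\to P$, and let $\iota$ be the inclusion of $\ker\theta$ in $P'$. By \eqref{eqStep}, $(\varepsilon,\iota)$ is full. Its kernel is isomorphic to $\ker\theta\varepsilon$, so $\nu(P')=\nu(P'')+\nu(\ker\theta)-\nu(\ker\theta\varepsilon)$. This says that
\begin{equation}\label{eqFull}
\ell(\theta\varepsilon)=\ell(\theta)\qquad\text{if $\varepsilon$ is full.}
\end{equation}
In particular, compositions of full morphisms are full. So are their direct sums. \\

\noindent{\em Step 2: small objects suffice.} Let $e_1,e_2,\ldots$ be a basis of $V$ and $V_i=\langle e_1,\ldots,e_i\rangle$. Since $f$ is $g$-local, there are $Y_i\subseteq V_{i-1}$ of dimension at most $g$ such that $K_i=Y_i+\langle e_i\rangle$ satisfies
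\[ \nu(P|V_i)-\nu(P|V_{i-1})=\nu(P|K_i)-\nu(P|Y_i). \]
The sum map $P|V_{i-1}\oplus P|K_i\to P|V_i$ has kernel isomorphic to $P|Y_i$, so it is full. Hence $\bigoplus_i P|K_i\to P$ is full.

Let $Q_1,\ldots,Q_r$ be the indecomposable objects of dimension at most $g+1$, up to isomorphism. Put $Q=\bigoplus Q_i$, $\Lambda=\End(Q)$ and $H(P)=\Hom(Q,P)$. Then $H(P)$ is a finite right $\Lambda$-module. For a submodule $F$, let $\theta_F:Q^F\to P$ be the morphism whose components are the elements of $F$, and put $\ell(F)=\ell(\theta_F)$. The full morphism just constructed factors through $\theta_{H(P)}$, so $\theta_{H(P)}$ is full. By \eqref{eqFull} it follows that $\ell(\theta)=\ell(\theta H(P'))$ for every $\theta:P'\to P$. \\

\noindent{\em Step 3: counting.} Apply \eqref{eqStep} to $\theta_F$ and an element $\theta\in H(P)$. By Step 2 it becomes
\[ \ell(F+\theta\Lambda)-\ell(F)=\nu(Q)-\ell(\{\lambda\in\Lambda:\theta\lambda\in F\}). \]
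Write the simple $\Lambda$-module that belongs to $Q_i$ as $S_i=\Lambda/J_i$, with $J_i$ a right ideal, and put $w_i=\nu(Q)-\ell(J_i)$. This is a non-negative integer. If $F'/F\cong S_i$, choose $\theta\in F'$ corresponding to $1+J_i$. We get $\ell(F')-\ell(F)=w_i$. The multiplicity of $S_i$ in a composition series of $H(P)$ is the length of $\Hom(Q_i,P)$ over $\End(Q_i)$. So
\begin{equation}\label{eqCount}
\nu(P)=\sum_i w_i\operatorname{length}_{\End(Q_i)}\Hom(Q_i,P)=\sum_i\frac{w_i}{d_i}\log_p|\Hom(Q_i,P)|,
\end{equation}
where $p^{d_i}$ is the size of the residue field of $\End(Q_i)$.

We have $d_i\leq\kappa(g+1)^2$, so $\Delta=(\kappa(g+1)^2)!$ is a multiple of all $d_i$. Let $(V_0,N)$ be the direct sum of $w_i\Delta/d_i$ copies of each $Q_i$. Then
\[ \Delta\,\nu(P)=\log_p|\Hom((V_0,N),P)|. \]
For $P=(\FF_q,0)$ this gives $\dim V_0=h\Delta/\kappa$, and we call this constant $m_0$. So $N\subseteq\Hom_{\FF_q}(V_0,W)=W^{m_0}$ is a code of width $m_0$. Finally, let $Z\subseteq W^n$ and let $P=(Z,R)$, with $R$ generated by the $n$ coordinate projections. Then $\nu(P)=h\dim Z-f(Z)$, and the morphisms from $(V_0,N)$ to $P$ form the group $(N\otimes\FF_p^n)\cap Z^{m_0}$. Hence $f(Z)=f_{N\otimes U}(Z)$.
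\end{proof}

For $q$-matroids the construction produces a field. Let $D_{m,t}$ be the $q$-matroid on $\FF_{q^m}^t$ in which the rank of a subspace is the dimension of its $\FF_{q^m}$-span.

\begin{Corollary}\label{powerField}
Let $h=1$ and let $f\in\kK$ be an infinite power. There is an $m$ such that the base is representable over $\FF_{q^m}$ and, if $m>1$, the loopless $q$-matroid $D_{m,t}^*$ is a restriction of $f$ for every $t$.
\end{Corollary}
\begin{proof}
Write $Q_i=(V_i,R_i)$ and take $P=(\FF_q,0)$ in \eqref{eqCount}. Then $\nu(P)=1$ and $\Hom(Q_i,P)=V_i^*\neq0$. So there is exactly one $i$ with $w_i\neq0$. It has $w_i=1$, and $V_i^*$ is a faithful simple module over the finite local ring $L=\End(Q_i)$. Hence $L$ is a field and we can identify $V_i$ with $L$. The scalars in $\FF_q$ commute with $L$, so they lie in $L$, and $L=\FF_{q^m}$ for some $m$. Now $\nu(P)=\dim_L\Hom(Q_i,P)$ for all $P$. As above, the base is $f_{R_i}$, and the code $R_i$ is $L$-linear.

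The object $Q_i^t$ gives a map $b:L^t\to W^n$. For $K\subseteq L^t$, the space $\Hom(Q_i,Q_i^t|K)$ is the largest $L$-subspace $K^\circ$ of $K$. So $f(bK)=\dim K-\dim_LK^\circ$. With respect to the trace form, this is the dual of $D_{m,t}$. For $m>1$ it has no loops, so $b$ is injective.
\end{proof}

\subsection{Perturbations of powers}

In this subsection $f,f_0\in\kK$ are polymatroids on $W\otimes U$, where $f_0$ is an infinite power and $\delta=f-f_0$ is increasing and bounded. We show that $\delta$ is small on a large part of the space. Note that
\[ f(A\mid Y)=f_0(A\mid Y)+\delta(A+Y)-\delta(Y), \]
also for infinite $Y$.

\begin{Lemma}\label{smallBase}
There is an $X\subseteq U$ of finite codimension with $\delta(W\otimes X)\leq hk\kappa\dim W$.
\end{Lemma}
\begin{proof}
Give $U$ the structure of an $\FF_q$-space. The map $\lambda\otimes u\mapsto(\sigma(\lambda)u)_\sigma$, where $\sigma$ runs over the automorphisms of $\FF_q$, splits $\FF_q\otimes U$ into $\kappa$ copies of $U$ with twisted scalars. After choosing a basis of $W$ we get a decomposition
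\[ W\otimes X=X^{(1)}\oplus\cdots\oplus X^{(\kappa\dim W)} \]
into twisted copies of $X$, which is natural in the $\FF_q$-space $X$. Let $F_i(X)$ be the sum of the first $i$ summands. Replace $U$ by an $\FF_q$-subspace of finite codimension that minimises $\sum_i\delta(F_i(X))$. Then $c_i=\delta(F_i(X))$ is the same for all $\FF_q$-subspaces $X$ of finite codimension.

By Lemma \ref{invariance}, for finite $X$ the number $f_0(F_i(X))$ is proportional to $\dim X$. So is $f_0(X^{(i)}\mid F_{i-1}(U))=f_0(F_i(X))-f_0(F_{i-1}(X))$. Hence the minor of $f$ on $F_i(U)/F_{i-1}(U)\cong U^{(i)}$ is a linear function plus
\[ X^{(i)}\mapsto\delta(X^{(i)}+F_{i-1}(U))-c_{i-1}. \]
This last function is therefore a polymatroid in $\kK$. It attains its maximum $c_i-c_{i-1}$ in every subspace of finite codimension. By Lemma \ref{robust}, $c_i-c_{i-1}<hk$. Now sum over $i$.
\end{proof}

Next we remove the dependence on $W$.

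\begin{Proposition}\label{anyBase}
There is a constant $c_0$ such that $\delta(W\otimes X)\leq c_0$ for some infinite $X\subseteq U$.
\end{Proposition}
\begin{proof}
Replace $U$ by an infinite subspace $X$ that minimises $\sum_{Z\subseteq W}\delta(Z\otimes X)$. Then $\delta(Z\otimes X)$ is the same for all infinite $X$. Write $f_0=f_{N\otimes U}$ as in Theorem \ref{powerCode}. Call $Z\subseteq W$ {\em small} if $\dim Z\leq g+1$. Fix a basis of each small $Z$. The {\em type} of $Z$ consists of $\dim Z$ and the code $N\cap Z^{m_0}$ written in this basis. The number of types is at most a constant $\tau$.

Choose infinite subspaces $U'$ and $U_Z$ of $U$, one for each small $Z$, whose sum is direct. Put $P=\bigoplus_Z Z\otimes U_Z$. On the sum of the terms of one type, $f_0$ is given by copies of one code, so it is a power with a base of dimension at most $g+1$. By Lemma \ref{smallBase}, we can shrink the $U_Z$ by finite codimension so that $\delta$ is at most $hk\kappa(g+1)$ on each of these sums. Since $f_0$ is additive over the types and $f$ is subadditive,
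\[ \delta(P)\leq c_0:=\tau hk\kappa(g+1). \]

Let $X\subseteq U'$ be finite and let $Z$ be small. Since $\delta(Z\otimes(X+U_Z))=\delta(Z\otimes U_Z)$,
\[ f(Z\otimes X\mid P)\leq f(Z\otimes X\mid Z\otimes U_Z)=f_0(Z\otimes X)=f_0(Z\otimes X\mid P)\leq f(Z\otimes X\mid P). \]
So $f(Z\otimes X\mid P)=f_0(Z)\dim X$. Take a basis $e_1,e_2,\ldots$ of $W$. By Proposition \ref{powerLocal} there are $Y_i\subseteq\langle e_1,\ldots,e_{i-1}\rangle$ of dimension at most $g$ with $\sum_if_0(e_i\mid Y_i)=f_0(W)$. Then
\[ f(W\otimes X\mid P)\leq\sum_if(\langle e_i\rangle\otimes X\mid Y_i\otimes X+P)=f_0(W)\dim X=f_0(W\otimes X\mid P). \]
Hence $\delta(W\otimes X+P)=\delta(P)$, and so $\delta(W\otimes U')\leq c_0$.
\end{proof}

\section{Finding powers in a large polymatroid}\label{secFinding}

We want to show that, after a bounded number of deletions and contractions, every small restriction of a polymatroid occurs in the base of a power. It is convenient to do this in a limit.

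In this section $(E,f)$ is the ultraproduct of a sequence of finite polymatroids in $\kK$, along a non-principal ultrafilter. Then $f\in\kK$. A subset of $E^n$ is \textbf{internal} if it is an ultraproduct of subsets. We use two standard facts \cite{CK}. The first is \L o\'s's theorem: a first-order statement about internal sets holds if and only if it holds in almost all factors. The second is saturation: a countable system of internal conditions, each in finitely many of countably many unknowns, has a solution if every finite subsystem has one.

\subsection{The subspace to contract}

Let $Y\subseteq E$ be finite. A \textbf{family over $Y$} is a linear map $a:W\otimes U\to E$, for some finite $W$, along which $f(\,\cdot\mid Y)$ pulls back to an infinite power. We write $a[X]=a(W\otimes X)$.

\begin{Lemma}\label{contract}
For every finite $Y\subseteq E$ there is a finite $Y_0\subseteq E$ with $I(Y_0;Y)\leq c_0$ and the following property. If $a'$ is a family over a finite space $Y''\supseteq Y_0$, then $I(a'[X];Y''\mid Y_0)=0$ for some $X\neq0$.
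\end{Lemma}
\begin{proof}
For a family $a$ over a finite $Y'\supseteq Y$, consider the minimum of $I(a[X];Y')$ over all infinite $X$. It is at most $c_0$, by Proposition \ref{anyBase} applied to the pullbacks of $f$ and $f(\,\cdot\mid Y')$. Choose $a$ and $Y'$ for which this minimum $c$ is as large as possible. After shrinking $U$ we have $I(a[X];Y')=c$ for all infinite $X$. Take a finite $X_0$ with $I(a[X_0];Y')=c$ and put $Y_0=a[X_0]$. Then $I(Y_0;Y)\leq c\leq c_0$.

Let $U_1$ be a complement of $X_0$ in $U$. Every infinite $X\subseteq U_1$ contains a finite $X_1$ with $I(a[X_1];Y')=c$. On each of $a[X_0]$, $a[X_1]$ and $a[X_0+X_1]$, the function $f$ exceeds $f(\,\cdot\mid Y')$ by exactly $c$. It follows that $I(a[X];Y_0)\geq I(a[X_1];a[X_0])=c$.

Suppose that $a':W'\otimes U'\to E$ and $Y''$ violate the lemma, and put $Y^+=Y'+Y''$. Choose distinct vectors $u_1,u_1',u_2,u_2',\ldots$ alternately from a basis of $U_1$ and a basis of $U'$. We require that the image $a[u_i]$ has the same rank over the sum of $Y^+$ and all earlier images as it has over $Y'$, and likewise for $a'[u_i']$ and $Y''$. At each step this excludes only finitely many basis vectors, because $\sum_uI(a[u];Z\mid Y')\leq f(Z)$ for every finite $Z$, and similarly for $a'$. Now identify $u_i$ with $u_i'$. Together, $a$ and $a'$ form a family $j$ over $Y^+$, with $W\oplus W'$ in place of $W$. For every infinite $X$,
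\[ I(j[X];Y^+)=I(j[X];Y_0)+I(j[X];Y^+\mid Y_0)\geq c+1. \]
This contradicts the choice of $c$.
\end{proof}

\subsection{The subspace to restrict to}

Let $W$ be finite and let $\omega$ be an ultrafilter on the set $\Hom(W,E)$. For finite $Y\subseteq E$ and $Z\subseteq W^n$ we define
\[ f_{\omega,Y}(Z)=\lim_{b_1\to\omega}\cdots\lim_{b_n\to\omega}f\big(\{b_1w_1+\cdots+b_nw_n:(w_1,\ldots,w_n)\in Z\}\mid Y\big). \]
This is a polymatroid on $W\otimes\FF_p^\infty$, invariant under increasing relabellings. Its finite restrictions are pullbacks of minors of $f$, so it lies in $\kK$.

Let $\alpha$ be the minimum of $\lim_{b\to\omega}f(b\mid Y)$ over all finite $Y$, and call $Y$ \textbf{large} if it attains this minimum. Finite spaces that contain a large space are large. So for large $Y$, adding the summands one by one gives $f_{\omega,Y}(W^n)=n\alpha$. Hence $f_{\omega,Y}$ is an iterated sum. It does not change when $Y$ is enlarged, since the rank of $W^n$ does not. We denote it by $f_\omega$.

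The hypothesis of the next proposition will turn out to hold always, by Theorem \ref{sumIsPower}.

\begin{Proposition}\label{generic}
Suppose that every $f_\omega$ is a power. Let $Y$ and $Y_0$ be as in Lemma \ref{contract}, and let $d\geq1$. Then there is an internal subspace $E_1\supseteq Y_0$ of finite codimension such that, whenever $Y_0\subseteq X\subseteq E_1$ and $\dim X/Y_0\leq d$,
\begin{enumerate}
\item $f(X\mid Y_0)=f(X\mid Y_0+Y)$, and
\item the minor on $X/Y_0$ is isomorphic to a restriction of the base of some $f_\omega$.
\end{enumerate}
\end{Proposition}
\begin{proof}
Put $W=\FF_q^d$ and $f'=f(\,\cdot\mid Y_0)$. Call $b\in\Hom(W,E)$ {\em bad} if $X=Y_0+bW$ violates (1) or (2). If the proposition fails, then $\Hom(W,E_1)$ contains a bad map for every internal $E_1$ of finite codimension. So there is an ultrafilter $\omega$ that contains all these sets $\Hom(W,E_1)$ and the set of bad maps. We will show that $Y_0$ is large for $\omega$. Then (1) and (2) hold for $\omega$-almost all $b$, which is a contradiction. \\

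\noindent{\em Step 1: differences.} Take a large $Y''\supseteq Y_0$. By saturation there is a linear map $a':W\otimes\FF_p^\infty\to E$ along which $f'$ and $f(\,\cdot\mid Y'')$ pull back to $f_{\omega,Y_0}$ and $f_\omega$. It is a family over $Y''$. The function
\[ X\mapsto I(a'[X];Y''\mid Y_0)=f_{\omega,Y_0}(W\otimes X)-\alpha\dim X \]
is increasing and submodular, so there is a largest subspace $K\subseteq\FF_p^\infty$ on which it vanishes. A complement of $K$ cannot be infinite, by Lemma \ref{contract}. Hence $K$ contains the difference of two distinct unit vectors, and by invariance it contains all such differences.

Put $t=3hd+2$. By the definition of the iterated limit, there are $b_1,\ldots,b_{2t},b$ such that, for $\omega$-almost all $b'$, the pullback of $f'$ along $(b_1,\ldots,b_{2t},b,b')$ is given by $f_{\omega,Y_0}$. Let $R$ be the additive group generated by the maps $u_i=b_{2i}-b_{2i-1}$. Then $f'(u)\leq\alpha$ for all $u\in R$, and $f'(u_1,\ldots,u_t)=t\alpha$. Moreover,
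\begin{equation}\label{eqCoset}
f'(u_1\mid b'-b)=f'(u_1+b'-b)=\alpha\qquad\text{for $\omega$-almost all }b'.
\end{equation}
Here and below, $+$ and $-$ between maps refer to the group $\Hom(W,E)$. \\

\noindent{\em Step 2: a subgroup.} For any three maps $x,y,z$ we have $f'(x,y,z)\leq t-2$. So $f'(u_i\mid x,y,z,u_1,\ldots,u_{i-1})<\alpha$ for at most $t-2$ indices $i$. Therefore
\begin{equation}\label{eqFree}
\text{there are $u,u'\in R$ with }f'(u,u'\mid x,y,z)=2\alpha.
\end{equation}
Call $u\in R$ {\em free from $x$} if $f'(u\mid x)=\alpha$. We claim that $f'(u+x)$ is the same for all $u$ free from $x$. Suppose first that $f'(u,u'\mid x)=2\alpha$. Then $v=u-u'$ satisfies $f'(v\mid u,x)=f'(v\mid u',x)=\alpha\geq f'(v)$. So $v$ is skew to both $u+x$ and $u'+x$, and
\[ f'(u+x)=f'(u+x\mid v)=f'(u'+x\mid v)=f'(u'+x). \]
In general, compare $u$ and $u'$ with a $u''\in R$ such that $f'(u''\mid x,u,u')=\alpha$, which exists by \eqref{eqFree}. This proves the claim.

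Let $G$ be the set of all $x\in\Hom(W,E)$ such that $f'(u+x)\leq\alpha$ for $u$ free from $x$. Since $R$ is finite, $G$ is internal. For $x\in G$ we have
\[ f'(x)=f'(x\mid u)=f'(u+x\mid u)\leq\alpha. \]
We show that $G$ is a subgroup. It contains $0$. Let $x,y\in G$, take $u,u'$ with $f'(u,u'\mid x,y)=2\alpha$, and put $w=u+u'$. Then $w$ is free from $x+y$, and $f'(u+x\mid w+x+y)\geq f'(u\mid w,x,y)=\alpha$. Hence
\[ f'(w+x+y)+\alpha\leq f'(u+x,\,u'+y)\leq2\alpha, \]
so $x+y\in G$. \\

\noindent{\em Step 3: conclusion.} By \eqref{eqCoset}, the coset $b+G$ belongs to $\omega$. Suppose $b\notin G$. Then there is an internal additive map $\lambda:\Hom(W,E)\to\FF_p$ that vanishes on $G$ but not on $b$. The vectors $v$ such that $\lambda$ vanishes on $\Hom(W,\langle v\rangle)$ form an internal subspace $E_1$ of finite codimension. The set $\Hom(W,E_1)$ belongs to $\omega$ and is disjoint from $b+G$, which is impossible. So $G\in\omega$. Since $f'\leq\alpha$ on $G$, the space $Y_0$ is large.
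\end{proof}

\section{From small subspaces to all subspaces}\label{secGlobal}

So far our information concerns subspaces of bounded dimension. We now show that this information controls the whole polymatroid, and that codes on small subspaces can be glued.

\subsection{Comparing a polymatroid with a code}

\begin{Proposition}\label{localGlobal}
For every $m$ there is a $d$ with the following property. Let $f\in\kK$ be finite, and let $N$ be a code of width $m$ such that $f=f_N$ on all subspaces of dimension at most $d$. Then $0\leq f_N-f\leq c_0$.
\end{Proposition}
\begin{proof}
For $d>\kappa m^2$, the function $f_N-f$ is integer-valued and increasing, by Lemmas \ref{codeLocal} and \ref{compare}. Suppose the upper bound fails for every such $d$. After restricting to a subspace, we may assume that $D=f_N(E)-f(E)$ satisfies $c_0<D\leq c_0+h$. We have
\[ f^*(X)-f_N^*(X)=D-(f_N-f)(X^\perp). \]
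So, replacing $f$ and $N$ by their duals, we get for every $d$ a pair such that $\delta=f-f_N$ is increasing and equals $D$ on all subspaces of codimension at most $d$. Take the ultraproduct of these pairs and keep the notation $E,f,N,\delta,D$. Then $\delta=D$ on all internal subspaces of finite codimension.

Choose $Y$ with $\delta(Y)$ maximal among finite subspaces. Then $f(\,\cdot\mid Y')=f_N(\,\cdot\mid Y')$ for all finite $Y'\supseteq Y$. We check that every $f_\omega$ is a power. Take a large $Y'\supseteq Y$. The preimage of $N+(Y')^m$ in $W^m$ is the same group $T$ for $\omega$-almost all $b$. So on $W^n$, the polymatroid $f_\omega$ is given by a code that contains $T^n$. Since $f_\omega(W^n)=nf_\omega(W)$, this code has the same size as $T^n$. Hence it equals $T\otimes\FF_p^n$, and $f_\omega$ is a power.

Take $Y_0$ and $E_1$ from Proposition \ref{generic}, for the dimension $\kappa m^2+1$. For $X$ as in that proposition,
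\[ f(X\mid Y_0)=f(X\mid Y_0+Y)=f_N(X\mid Y_0+Y)\leq f_N(X\mid Y_0)\leq f(X\mid Y_0). \]
So the minors of $f$ and $f_N$ on $E_1/Y_0$ agree up to dimension $\kappa m^2+1$. Lemmas \ref{codeLocal} and \ref{compare}, applied in almost all factors, give $\delta(E_1)\leq\delta(Y_0)$. Since $f(Y_0\mid Y)=f_N(Y_0\mid Y)\leq f_N(Y_0)$, we find
\[ D=\delta(E_1)\leq\delta(Y_0)\leq I(Y_0;Y)\leq c_0. \]
This is a contradiction.
\end{proof}

\subsection{Iterated sums}

We can now show that the ambiguity of sums found in \cite{CJ} disappears when the sum is iterated and corners are excluded.

\begin{Theorem}\label{sumIsPower}
Every iterated sum $f\in\kK$ is a power. Hence it is the polymatroid of a block diagonal code of width $m_0$.
\end{Theorem}
\begin{proof}
Put $\alpha=f(W)$ and $\psi(X)=f(W\otimes X)$ for $X\subseteq\FF_p^\infty$. Disjoint sets of summands are skew. So $\psi$ is additive on subspaces with disjoint supports, and it does not increase under puncturing, that is, under projection onto a set of coordinates. In particular $\psi(X)\geq\alpha\dim X$. The value of $\psi$ on a $0/1$-vector depends only on its weight, and it is increasing and bounded. So it equals some $\beta$ for all weights from some $n_0\geq1$ on.

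Take $d$ from Proposition \ref{localGlobal} for the width $m_0$. Put $d'=\kappa d\dim W$ and $l=n_0p^{2d'}$. Let $s_1,s_2,\ldots$ be the indicator vectors of consecutive blocks of $l$ coordinates, and let $S$ be their span. By puncturing, $\psi(X)\geq\beta\dim X$ for $X\subseteq S$. We claim that all $X\subseteq S$ are tight. Sums of distinct $s_i$ are tight. So is $\langle s_i-s_j\rangle=\langle s_i,s_j\rangle\cap\langle s_i+s_r,s_j+s_r\rangle$, for distinct $i,j,r$. Call $v\in S$ {\em good} if $v+z$ is tight for every sum $z$, possibly empty, of distinct $s_i$ with sufficiently large indices. The vector $0$ is good. If $v$ is good, then for such $z$ and very large $r$,
\[ \langle v+s_j+z\rangle=\langle v+z+s_r,\ s_j-s_r\rangle\cap\langle s_1,\ldots,s_{r-1}\rangle \]
is tight, so $v+s_j$ is good. Thus all vectors are good, and the claim follows. So $f$ is a power on $W\otimes S$. Up to relabelling, every vector of $\FF_p^\infty$ is obtained by puncturing a vector of $S$. Therefore
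\[ \alpha\dim X\leq\psi(X)\leq\beta\dim X\qquad\text{for all finite }X\subseteq\FF_p^\infty. \]
It remains to prove that $\beta\leq\alpha$.

Let $X$ have dimension $r\leq2d'$ and minimum Hamming weight at least $l$. In a generator matrix of $X$, the columns that occur at least $n_0$ times span $\FF_p^r$, since otherwise some nonzero word has weight less than $n_0p^r$. So $X$ can be punctured to the span of $r$ disjoint $0/1$-vectors of weight $n_0$. Hence $\psi(X)=\beta\dim X$.

Now let $C\subseteq\FF_p^n$ have minimum weight at least $l$. Let $\gamma:C\to S$ be an injective linear map whose image is supported beyond the first $n$ coordinates. A subspace $Z\subseteq W\otimes C$ of dimension at most $d$ lies in $W\otimes X$ for some $X\subseteq C$ with $\dim X\leq d'$. By the previous paragraph, $f$ is a power on $W\otimes(X\oplus\gamma X)$. So $f(Z)=f(\gamma Z)$ by Lemma \ref{invariance}. By Theorem \ref{powerCode}, the function $Z\mapsto f(\gamma Z)$ on $W\otimes C$ comes from a code of width $m_0$. Proposition \ref{localGlobal} gives
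\[ \beta\dim C\leq f(W\otimes C)+c_0\leq\alpha n+c_0. \]
By the Gilbert--Varshamov bound we can take $\dim C=n-O(\log n)$. Letting $n\to\infty$ gives $\beta\leq\alpha$.
\end{proof}

\begin{Example}
The direct sum of \cite{CJ} is associative \cite{GJdec}, so the direct sums of copies of $U_{1,2}$ form an iterated sum. By Example \ref{exSpread} it is not a power. So every uniform $q$-matroid is a minor of $U_{1,2}\oplus\cdots\oplus U_{1,2}$, if there are enough summands.
\end{Example}

\subsection{Gluing codes}

Different codes can have the same rank function. To glue them, we need to know that this happens in a bounded number of ways.

\begin{Lemma}\label{fewCodes}
For every $m$ there is a $B$ such that, on any finite space $E$, at most $B$ codes of width $m$ have the same rank function.
\end{Lemma}
\begin{proof}
By M\"obius inversion, $f_N$ determines the number of codewords with each given column space. Two elements of $G=E^m$ have the same column space exactly when they are in the same orbit of $\GL_m(\FF_q)$. So $f_N$ determines the function $\sum_{\gamma\in\GL_m(\FF_q)}\mathbf{1}_{N\gamma}$. It is therefore enough to show that a function $F$ on $G$ is a sum of $t$ indicator functions of subgroups in a number of ways that is bounded in terms of $t$ and $p$.

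Fix one such expression $F=\sum\mathbf{1}_{N_i}$, and let $N'$ be a largest subgroup in another one. By induction on $t$, it suffices to bound the number of candidates for $N'$. Put $\Sigma=\sum_xF(x)$. Then $|N'|\geq\Sigma/t$. Since the $N_i$ cover $N'$, there is an $i$ with $|N'\cap N_i|\geq\Sigma/t^2$.

On each coset of $N_i$ that meets $N'$, the sum of $F$ is at least $\Sigma/t^2$. At most $t^2$ cosets have such a large sum. They generate a group $N_i^+\supseteq N'$, in which $N_i$ has index at most $p^{t^2}$.

The Fourier transform $\widehat F(\chi)=\sum_xF(x)\chi(x)$ is non-negative, and its values add up to $t|G|$. A character of $N_i$ that is trivial on $N'\cap N_i$ has $|G|/|N'+N_i|$ extensions to $G$ that are trivial on $N'$, and each has $\widehat F\geq|N'|$. So the sum of $\widehat F$ over all its extensions is at least $|G||N'\cap N_i|/|N_i|\geq|G|/t^2$. At most $t^3$ characters of $N_i$ have such a large sum. Their common kernel $N_i^-$ lies in $N'$ and has index at most $p^{t^3}$ in $N_i$.

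The groups $N_i^-\subseteq N'\subseteq N_i^+$ depend only on $F$ and $N_i$, and the number of groups between them is bounded.
\end{proof}

\begin{Proposition}\label{glue}
For all $m$ and $d$ there is a $d'$ with the following property. Let $f$ be a finite polymatroid whose restrictions of dimension at most $d'$ all come from codes of width $m$. Then there is one code $N$ of width $m$ with $f=f_N$ on all subspaces of dimension at most $d$. The same holds with $\FF_{q^m}$-linear codes in the hypothesis and in the conclusion.
\end{Proposition}
\begin{proof}
The proof is the same in both cases. Let $(E,f)$ be an ultraproduct of counterexamples for $d'=1,2,\ldots$. Every finite restriction of $f$ comes from at least one and at most $B$ codes. An inverse limit of non-empty finite sets is non-empty, so $f=f_N$ for some code $N$ on $E$. There are at most $B$ such codes, because finitely many distinct codes already differ on a finite subspace. Let $X_0$ be a finite subspace on which they all differ.

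By the same compactness argument, $x\in E^m$ lies in $N$ if and only if the following holds for every $n$: on each subspace of dimension at most $n$ that contains $X_0$ and the columns of $x$, the polymatroid $f$ comes from a code that agrees with $N$ on $X_0$ and contains $x$. For fixed $n$ this is an internal condition on $x$. So $N$ is a countable intersection of internal sets. Replacing ``contains $x$'' by ``does not contain $x$'' shows the same for its complement. By saturation, $N$ is internal. By \L o\'s's theorem, almost all factors satisfy the conclusion, which is a contradiction.
\end{proof}

\section{The structure theorem}\label{secStructure}

We are ready to put the pieces together. First we bring Proposition \ref{generic} back to finite spaces. The \textbf{codimension} of a minor on $T/S$ is $\dim E-\dim T/S$.

\begin{Lemma}\label{finiteForm}
Let $\kC\subseteq\kK$ be a minor-closed class of finite polymatroids. For every $d$ there is a $c$ such that every member of $\kC$ has a minor $f'$ of codimension at most $c$ with the following property. Each restriction of $f'$ of dimension at most $d$ is isomorphic to a restriction of the base of an infinite power, all of whose finite restrictions are pullbacks of members of $\kC$.
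\end{Lemma}
\begin{proof}
Otherwise, take an ultraproduct of counterexamples for $c=1,2,\ldots$. Every $f_\omega$ is a power by Theorem \ref{sumIsPower}, and its finite restrictions are pullbacks of members of $\kC$. Apply Proposition \ref{generic} with $Y=0$. The minor on $E_1/Y_0$ has finite codimension and has the required property. This property is first-order, since there are finitely many polymatroids of dimension at most $d$ up to isomorphism. So almost all factors have such a minor of one fixed codimension, which is a contradiction.
\end{proof}

\subsection{Polymatroids}

\begin{Theorem}\label{main}
For every prime power $q$ and all $h,k\geq1$ there are $m$ and $c$ with the following property. For every $(q,h)$-polymatroid $f$ on a finite space $E$ with no $k$-corner as a minor, there is an additive rank-metric code $N\subseteq E^m$ such that
\[ |f(A)-f_N(A)|\leq c\qquad\text{for all }A\subseteq E. \]
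Conversely, a class of $(q,h)$-polymatroids that is within bounded distance of codes of bounded width has, for some $k$, no $k$-corner among its minors.
\end{Theorem}
\begin{proof}
The converse is Proposition \ref{necessary}. For the first part, put $m=m_0$. Take $d$ from Proposition \ref{localGlobal} and $d'$ from Proposition \ref{glue}. By Lemma \ref{finiteForm} and Theorem \ref{powerCode}, $f$ has a minor $f'$ on a space $T/S$, of codimension at most a constant $c_1$, whose restrictions of dimension at most $d'$ come from codes of width $m$. Propositions \ref{glue} and \ref{localGlobal} give a code $N'$ on $T/S$ with $|f'-f_{N'}|\leq c_0$.

Extend the quotient map $T\to T/S$ to a linear map $\pi:E\to T/S$, and let $N$ be the preimage of $N'$. Then $f_N(A)=f_{N'}(\pi A)$. Both $f(A)$ and $f'(\pi A)$ lie between $f'(\pi(A\cap T))$ and $f'(\pi(A\cap T))+hc_1$. So we can take $c=c_0+hc_1$.
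\end{proof}

If we also exclude the uniform minors whose slope drops near the bottom or the top, we get an exact representation.

\begin{Theorem}\label{mainExact}
For all $q$, $h$ and $n\geq2$ there are $m$ and $c$ with the following property. Every finite $(q,h)$-polymatroid has a non-linear uniform minor of dimension $n$, or a minor of codimension at most $c$ that is the polymatroid of a code of width $m$.
\end{Theorem}
\begin{proof}
Suppose $f$ has no non-linear uniform minor of dimension $n$. Then it has none of larger dimension. So $f$ has no $n$-corner, and by Lemma \ref{nonlocal} all its minors are $g'$-local, for some $g'$ depending only on $q$, $h$ and $n$. Follow the previous proof with $k=n$ and $d>\max(g',\kappa m^2)$. Then $f'=f_{N'}$ by Lemmas \ref{codeLocal} and \ref{compare}.
\end{proof}

\begin{Remark}
Up to a fixed factor, $f_N(A_1+\cdots+A_t)$ is the dimension of the sum of the $\FF_p$-spaces $(A_i^m+N)/N$. So the polymatroids in $\kK$ satisfy every linear rank inequality over $\FF_p$ up to an additive error that does not depend on the dimension. In particular, a large violation of Ingleton's inequality, an obstruction used in \cite{Dinesen}, forces a large corner.
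\end{Remark}

\subsection{$q$-Matroids}

For $q$-matroids we can say which fields are needed. Given a minor-closed class $\kC$ of $q$-matroids, let $\mathcal{M}(\kC)$ consist of $1$ and all $m$ such that $\kC$ contains every $q$-matroid representable over $\FF_{q^m}$. Recall that for $0<k<n$, the uniform $q$-matroid $U_{k,n}$ is representable over $\FF_{q^m}$ if and only if $m\geq n$; see \cite{Gabidulin} and \cite[Section 2]{AD}.

\begin{Theorem}\label{mainMatroid}
Let $\kC$ be a minor-closed class of $q$-matroids over $\FF_q$ that does not contain all uniform $q$-matroids. Then $\mathcal{M}(\kC)$ is finite, and there is a $c$ such that every member of $\kC$ is within distance $c$ of a $q$-matroid representable over $\FF_{q^m}$ for some $m\in\mathcal{M}(\kC)$.

In particular, for $0<k<n$, every $q$-matroid with no $U_{k,n}$-minor is within distance $c(q,n)$ of a $q$-matroid representable over $\FF_{q^m}$ for some $m<n$.
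\end{Theorem}
\begin{proof}
If $U_{k,n}\notin\kC$ with $0<k<n$, then all elements of $\mathcal{M}=\mathcal{M}(\kC)$ are less than $n$. It remains to find $c$. Every uniform $q$-matroid is a minor of some $U_{k,2k}$, so $\kC\subseteq\kK$ for $h=1$ and some $k$.

For $m>1$, every $\FF_{q^m}$-representable $q$-matroid is a minor of some $D_{m,t}$. Indeed, the loopless ones are restrictions, and contracting $j$ unit vectors in $D_{m,t+j}$ adds a loop space of dimension $j(m-1)$ to $D_{m,t}$. By duality the same is true for $D_{m,t}^*$. A loopless pullback of a member of $\kC$ lies in $\kC$. So by Corollary \ref{powerField}, the bases of the powers in Lemma \ref{finiteForm} are representable over fields $\FF_{q^m}$ with $m\in\mathcal{M}$.

Take $d$ and $d'$ that are suitable in Propositions \ref{localGlobal} and \ref{glue} for all $m\in\mathcal{M}$. Apply Lemma \ref{finiteForm} for the dimension $|\mathcal{M}|d'$, and let $f'$ be the resulting minor. There is a single $m\in\mathcal{M}$ such that all restrictions of $f'$ of dimension at most $d'$ are representable over $\FF_{q^m}$. If not, we could pick a counterexample for each $m$, and their sum would be representable over none of these fields. Now finish as in the proof of Theorem \ref{main}, using $\FF_{q^m}$-linear codes.
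\end{proof}

\begin{Remark}
Some error is unavoidable. For instance, the non-representable $q$-matroid of \cite[Section 3.3]{CJ} is too small to have a $U_{3,6}$-minor. The bound $m<n$ is sharp as well. The $q$-matroid $D_{n-1,t}$ has no $U_{k,n}$-minor. A $q$-matroid within distance $c$ of it has rank at most $t+c$ and a loop space of dimension at most $(n-1)c$. If it is representable over $\FF_{q^m}$, then $(n-1)t\leq m(t+c)+(n-1)c$. For large $t$ this forces $m\geq n-1$.
\end{Remark}

\section{Further questions}\label{secQuestions}

The width $m_0$ can be computed from the Ramsey numbers in Theorem \ref{Ramsey}. The distance $c$ comes from an ultraproduct, and our proof gives no explicit bound for it. We expect that the truth is modest.

\begin{Conjecture}
For fixed $q$, the constant $c(q,n)$ in Theorem \ref{mainMatroid} can be taken polynomial in $n$.
\end{Conjecture}

We also do not know whether $c$ can be chosen independent of $q$. Finally, the direct sums $U_{1,2}\oplus\cdots\oplus U_{1,2}$ contain all uniform $q$-matroids as minors, so excluding one of these sums is a weaker condition than ours. Describing the resulting classes would be the next step in a structure theory for $q$-matroids.

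\end{document}
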